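\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FWER}{\mathrm{FWER}}
\newcommand{\SSW}{\mathrm{SS}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\avg}{avg}

\title{How Much Multiplicity Adjustment Can a Prior over Partitions Provide?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A common Bayesian strategy for comparing $K$ groups is to place a prior on the partitions of the groups and to let this prior adjust for multiplicity. We determine how much frequentist error control such a prior can deliver for normal means. We first show that the most probable partition under a powered variant of the Dirichlet process prior controls the false discovery rate of the implied pairwise comparisons at any prescribed level $q$, for every $K$ and every configuration of means. For small $q\ge K^{-1/2}$, the sample size it needs to resolve the means is of order $1/q$, and no rule that reports a partition does better. Strong control of the familywise error rate is far more expensive: the optimal sample size is $K^2$ up to logarithmic factors, against $\log K$ for Tukey's method. Reporting pairwise posterior probabilities does not remove this cost. For every prior with an accurate posterior mean, familywise level $\alpha$ requires a threshold of at most $K^{-2(1-\alpha)+o(1)}$ on the posterior probability of equality. In this sense, no prior can replace the Bonferroni correction.
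\end{abstract}

\section{Introduction}
Researchers who compare many groups want to learn which of them differ without being misled by the number of comparisons. The classical remedy is to widen the critical values (Tukey, 1953). The Bayesian remedy is to lower the prior probability of differences (Jeffreys, 1961; Westfall et al., 1997; Scott \& Berger, 2010). Because a pattern of equalities is a partition of the groups, this calls for a prior over partitions. Gopalan and Berry (1998) used the Dirichlet process. Van den Bergh and Dablander (2022) introduced beta-binomial priors, compared seven priors by simulation in terms of familywise error and power, and emphasized that a partition is always transitive, whereas a list of pairwise tests need not be. Their simulations raise a basic question: which priors control the error rate for \emph{all} configurations of the means, and at what cost?

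The same question applies to classical methods that divide means into non-overlapping groups (Tukey, 1949; Scott \& Knott, 1974; Cox \& Spj{\o}tvoll, 1982; Cali\'nski \& Corsten, 1985). Frequentist guarantees exist for Bayesian tests of whether parameters are zero (Castillo \& Roquain, 2020), and for non-transitive pairwise comparisons under the false discovery rate (Liu et al., 2017; the criterion was advocated for this problem by Williams et al., 1999). We know of no corresponding guarantee for a prior over partitions, and of no bound on what such a prior can achieve.

We provide both. A simple prior controls the false discovery rate in finite samples, at a cost whose order is optimal among all transitive rules, Bayesian or not. For the familywise error rate, every transitive rule needs a sample size that is nearly quadratic in the number of groups. So does every prior whose pairwise posterior probabilities are compared with a fixed threshold, if it is also to estimate the means.

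A related line of work studies conflicts between desirable properties of a procedure. Yang (2005) and Leeb and P\"otscher (2008) showed that consistent model selection is incompatible with optimal estimation. Cohen and Sackrowitz (2012) studied convexity of acceptance regions in pairwise testing, and Reimann et al.\ (2022) studied when Bayes tests are logically coherent. Our lower bounds are similar in spirit, but they concern the dependence on the number of groups.

Section~\ref{sec:setup} introduces the error rates and a random configuration of means on which all lower bounds rest. Section~\ref{sec:method} presents the prior and its guarantees, and Section~\ref{sec:limits} the lower bounds. Section~\ref{sec:anova} applies them to the ANOVA model with unknown variance, and Section~\ref{sec:discussion} discusses what remains open. The proofs are in Appendix~\ref{app:proofs}.

\section{Preliminary Remarks}\label{sec:setup}
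Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line, and $\varphi$ is the standard normal density.

\subsection{Problem Setup}
There are $K\ge2$ groups of $n$ normal observations with common variance $\sigma^2$, which we take to be known until Section~\ref{sec:anova}. We measure the group means in standard errors, so that the data are
\[
X_i=\theta_i+Z_i,\qquad Z_1,\dots,Z_K\ \text{independent }\mathcal N(0,1).
\]
Groups $i$ and $j$ are \emph{tied} if $\theta_i=\theta_j$. A rule declares some pairs different. Let $N$ be the number of declared pairs and $V$ the number of declared pairs that are tied. We consider both error rates in the strong sense:
\[
\FWER=\sup_\theta P_\theta(V\ge1),\qquad \FDR=\sup_\theta \E_\theta\frac{V}{\max(N,1)} .
\]
A prior $\Pi$ is any measure on $\mathbb R^K$ with finite, positive marginal density. This includes every prior over partitions combined with every proper prior on the distinct means. We write
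\[
p_{ij}(x)=\Pi(\theta_i=\theta_j\mid x),\qquad m(x)=\E_\Pi(\theta\mid x).
\]

\subsection{Rules and Their Resolution}
A \emph{transitive rule} reports a partition $\hat\rho$ and declares two groups different when they lie in different blocks. One example is the highest posterior model (HPM). A \emph{threshold rule} declares $i$ and $j$ different when $p_{ij}(X)<\eta$. The simulations of van den Bergh and Dablander (2022) use $\eta=1/2$.

Errors can be avoided by always reporting the null partition $\rho_0$, which has one block. We therefore measure what an analysis fails to resolve. For a transitive rule and for a prior, respectively, let
\[
r(\hat\rho)^2=\sup_\theta\E_\theta\frac1K\sum_{B\in\hat\rho}\sum_{i\in B}(\theta_i-\bar\theta_B)^2,
\qquad
r(\Pi)^2=\sup_\theta\E_\theta\frac1K\|m(X)-\theta\|^2 .
\]
We call $r$ the \emph{resolution}. To bring the corresponding error on the original scale down to $\delta\sigma$, one needs $n\ge r^2/\delta^2$. Thus $r^2$ can be read as a sample size. For comparison, the critical difference of Tukey's method is asymptotically $2\sqrt{2\log K}$, which corresponds to a sample size of order $\log K$.

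\subsection{An Urn Scheme for the Means}
Fix an integer $R\ge1$ and put $L=2R+1$. In the \emph{urn design}, the true means are drawn with replacement from $\{-R,\dots,R\}$. If $K$ is much larger than $L$, there are many ties and the data have no gaps at which one could safely cut. Yet typical means lie about $R$ standard errors apart. We also allow a set of at most $K/2$ groups to be \emph{pinned}, either all at $R$ or all at $-R$. Since the error rates are suprema over $\theta$, they bound the averages under these designs.

\section{Methodology}\label{sec:method}
\subsection{Powered Partition Prior}
The Dirichlet process gives a block $B$ a weight proportional to $(|B|-1)!$. We strengthen this preference for large blocks. For $\gamma>0$, let
\[
\pi(\rho)\propto\prod_{B\in\rho}(|B|!)^\gamma ,
\]
and give the common mean of block $B$ the flat density $\sqrt{|B|/2\pi}$. This is a product partition model (Hartigan, 1990). Lu et al.\ (2018) used powers of the block sizes in a non-exchangeable prediction rule to reduce over-clustering. With $\SSW(\rho)$ the within-block sum of squares of $x$, the posterior is
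\begin{equation}\label{eq:post}
\pi(\rho\mid x)\propto e^{-\Phi(\rho)},\qquad \Phi(\rho)=\tfrac12\SSW(\rho)-\gamma\sum_{B\in\rho}\log|B|! .
\end{equation}
As in related models (Dahl, 2009; Rajkowski, 2019), the blocks of the HPM are intervals of the sorted data. Dynamic programming therefore finds it exactly in $O(K^2)$ operations.

\subsection{Error Control}
\begin{thm}\label{thm:upper}
Let $K\ge2$ and $\gamma>0$, let $\Pi$ be the powered prior, and let $\hat\rho$ be its HPM.
\begin{enumerate}
\item[(a)] The HPM satisfies
\[
\FDR\le\frac{C}{\gamma}\log\Big(2+\frac{\gamma}{\sqrt K}\Big).
\]
\item[(b)] We have $r(\hat\rho)\le3\sqrt\gamma+1$ and $r(\Pi)\le\sqrt{9\gamma+4\log K}+1$. The HPM separates every pair with $|x_i-x_j|>2\sqrt{2\gamma\log K}$.
\item[(c)] If $\alpha\in(0,1)$ and $\gamma\ge6K^2\log(K/\alpha)$, then both the HPM and the threshold rule with $\eta=1/2$ have $\FWER\le\alpha$.
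\end{enumerate}
\end{thm}

Part (a) assumes nothing about the number of distinct means, their multiplicities, or their separation. It gives $\FDR\le q$ with $\gamma=C/q$ when $q\ge K^{-1/2}$, and with $\gamma=Cq^{-1}\log(2/q)$ for every $K$. At a fixed level, $\gamma$ need not grow with $K$. By part (b), the HPM then declares every difference that exceeds a fixed multiple of Tukey's critical difference.

The reason is that the HPM cannot cut through a dense part of the data. If many groups lie near a boundary between blocks, moving the boundary in one of the two directions improves \eqref{eq:post}. Tied groups have nearby observations, so few of them can be separated.

\section{Investigating the Limits of Multiplicity Adjustment}\label{sec:limits}
\subsection{Transitive Rules}
\begin{thm}\label{thm:transitive}
There are absolute constants $K_0$ and $q_0>0$ such that, for $K\ge K_0$ and every transitive rule $\hat\rho$,
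\begin{enumerate}
\item[(a)] $\FDR\le q\le q_0$ implies $r(\hat\rho)\ge c\min\{q^{-1/2},\,K/\log K\}$;
\item[(b)] $\FWER\le1/4$ implies $r(\hat\rho)\ge cK/\log K$.
\end{enumerate}
\end{thm}

Together, Theorems~\ref{thm:upper} and~\ref{thm:transitive} show that the optimal value of $r^2$ has exact order $1/q$ for $K^{-1/2}\le q\le q_0$, and that the powered prior attains it.

\subsection{Threshold Rules}
Threshold rules need not be transitive, so one might hope that they escape Theorem~\ref{thm:transitive}. They do so only if the threshold itself is corrected for multiplicity.

\begin{thm}\label{thm:threshold}
Fix $\alpha\in(0,1)$. Along any sequence $K\to\infty$, let $\Pi_K$ be arbitrary priors and $\eta_K$ thresholds such that $\FWER\le\alpha$. Put $r_K=\max\{1,r(\Pi_K)\}$.
\begin{enumerate}
\item[(a)] If $r_K=o(K/\log K)$, then $\eta_K\le(r_K/K)^{1-\alpha-o(1)}$.
\item[(b)] If $r_K\le K^{1/4}$, then $\eta_K\le(r_K/K)^{2(1-\alpha)-o(1)}$.
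\end{enumerate}
Conversely, for every $K$ there is a prior with $r(\Pi)\le2$ for which $\eta=\alpha/(2K^2)$ gives $\FWER\le\alpha$.
\end{thm}

By part (a), any fixed threshold forces a resolution of order at least $K/\log K$. By part (b), a prior with $r_K=K^{o(1)}$ needs $\eta_K\le K^{-1.9+o(1)}$ at $\alpha=0.05$. The exponent tends to the Bonferroni value $2$ as $\alpha\to0$.

This is in sharp contrast to testing the hypotheses $\theta_i=0$, the setting that inspired the beta-binomial prior. There, give each mean a unit atom at zero plus the flat density $\alpha/(K\sqrt{2\pi})$. The posterior odds against zero are $(\alpha/K)e^{x_i^2/2}$, so the threshold $1/2$ has familywise level $\alpha$, and the resolution is $O(\sqrt{\log(K/\alpha)})$. Such a prior needs to shrink only near zero. Ties can occur anywhere, so a prior that protects them must shrink everywhere. Table~\ref{tab:overview} collects the results.

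\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\toprule
Rule & Requirement & Necessary & Attained\\
\midrule
Transitive & $\FDR\le q$ & $r^2\gtrsim1/q$ & $r^2\lesssim1/q$\\
Transitive & $\FWER\le\alpha$ & $r^2\gtrsim K^2/\log^2K$ & $r^2\lesssim K^2\log K$\\
Threshold, $\eta=1/2$ & $\FWER\le\alpha$ & $r^2\gtrsim K^2/\log^2K$ & $r^2\lesssim K^2\log K$\\
Threshold, $r\le K^{o(1)}$ & $\FWER\le\alpha$ & $\eta\le K^{-2(1-\alpha)+o(1)}$ & $\eta=\alpha/(2K^2)$\\
\bottomrule
\end{tabular}
\caption{The cost of error control for large $K$, fixed $\alpha\le1/4$, and $K^{-1/2}\le q\le q_0$.}
\label{tab:overview}
\end{table}

\section{Application to the ANOVA Model}\label{sec:anova}
Resolution is a worst case over configurations. For the usual Bayesian ANOVA, the loss of power extends to all configurations, including two tight clusters or a single outlier.

Let $n\ge2$ and let $\sigma$ be unknown. Use a flat prior on the grand mean, the prior $d\sigma/\sigma$, and any proper prior on the partition and the centered standardized effects. Ties in posterior probability are resolved in favor of $\rho_0$. Van den Bergh and Dablander (2022) use such a model, with the effect prior of Rouder et al.\ (2012). Write $\bar y_i$ for the sample means and $\hat\sigma^2$ for the pooled variance.

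\begin{thm}\label{thm:anova}
\leavevmode
\begin{enumerate}
\item[(a)] Let $K\ge K_0$ and suppose that the HPM has $\FWER\le1/4$. Then it is the null partition for every data set with $\hat\sigma>0$ and
\[
\frac{\max_i\bar y_i-\min_i\bar y_i}{\hat\sigma}\le c\min\Big\{1,\frac{R_*}{\sqrt n}\Big\},\qquad R_*=\frac{K}{\log K}.
\]
If instead $\FDR\le q\le q_0$, the same holds with $R_*=\min\{q^{-1/2},K/\log K\}$.
\item[(b)] Use the effect prior of Rouder et al.\ (2012), and suppose that the prior odds of the all-singleton partition against $\rho_0$ are at least $K^{-O(K)}$. If $K\to\infty$, $n/\log K\to\infty$, and $\log n=o(K)$, then the FWER of the HPM tends to one.
\end{enumerate}
\end{thm}

Part (b) covers all seven priors of van den Bergh and Dablander (2022). The odds are $a^{K-1}/(K-1)!$ for the Dirichlet process with concentration $a$, at least $(1+\beta)^{-K}$ for the beta-binomial prior with parameters $(1,\beta)$, and one for the uniform prior.

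\section{Discussion}\label{sec:discussion}
Whether a prior over partitions adjusts for multiplicity depends on the error rate. For the false discovery rate it can, uniformly over the means and at the optimal order of cost. For the familywise error rate it can only at a nearly quadratic sample size. A researcher who needs familywise control with many groups should give up transitivity and correct the threshold. A researcher who needs a partition should aim at the false discovery rate.

The results have several limitations. Our constants are crude, so the theorems identify orders of growth. They do not calibrate $\gamma$ for practice, and they do not contradict favorable simulations with five or nine groups. Logarithmic gaps remain for the familywise error rate and for $q<K^{-1/2}$, and we do not know whether the factor $1-\alpha$ in Theorem~\ref{thm:threshold} is needed. We treat only balanced normal designs. Theorem~\ref{thm:upper}(a) applies conditionally to an independent variance estimate, which replaces $\gamma$ by $\gamma\hat\sigma^2/\sigma^2$, but Theorem~\ref{thm:threshold} is proved only for known variance.

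\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Cali\'nski, T., \& Corsten, L. C. A. (1985). Clustering means in ANOVA by simultaneous testing. \emph{Biometrics, 41}, 39--48.

Castillo, I., \& Roquain, \'E. (2020). On spike and slab empirical Bayes multiple testing. \emph{Annals of Statistics, 48}, 2548--2574.

Cohen, A., \& Sackrowitz, H. (2012). The interval property in multiple testing of pairwise differences. arXiv:1207.5655.

Cox, D. R., \& Spj{\o}tvoll, E. (1982). On partitioning means into groups. \emph{Scandinavian Journal of Statistics, 9}, 147--152.

Dahl, D. B. (2009). Modal clustering in a class of product partition models. \emph{Bayesian Analysis, 4}, 243--264.

Gopalan, R., \& Berry, D. A. (1998). Bayesian multiple comparisons using Dirichlet process priors. \emph{Journal of the American Statistical Association, 93}, 1130--1139.

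Hartigan, J. A. (1990). Partition models. \emph{Communications in Statistics: Theory and Methods, 19}, 2745--2756.

Jeffreys, H. (1961). \emph{Theory of probability} (3rd ed.). Oxford University Press.

Jerrum, M., \& Sinclair, A. (1989). Approximating the permanent. \emph{SIAM Journal on Computing, 18}, 1149--1178.

Leeb, H., \& P\"otscher, B. M. (2008). Sparse estimators and the oracle property, or the return of Hodges' estimator. \emph{Journal of Econometrics, 142}, 201--211.

Liu, W., Leung, D., \& Shao, Q. (2017). Asymptotic false discovery control of the Benjamini--Hochberg procedure for pairwise comparisons. arXiv:1712.03305.

Lu, J., Li, M., \& Dunson, D. (2018). Reducing over-clustering via the powered Chinese restaurant process. arXiv:1802.05392.

Rajkowski, \L. (2019). Analysis of the maximal a posteriori partition in the Gaussian Dirichlet process mixture model. \emph{Bayesian Analysis, 14}, 477--494.

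Reimann, B. F., Izbicki, R., Stern, J. M., Stern, R. B., \& Esteves, L. G. (2022). Logical coherence in Bayesian simultaneous three-way hypothesis tests. arXiv:2204.01495.

Rouder, J. N., Morey, R. D., Speckman, P. L., \& Province, J. M. (2012). Default Bayes factors for ANOVA designs. \emph{Journal of Mathematical Psychology, 56}, 356--374.

Scott, A. J., \& Knott, M. (1974). A cluster analysis method for grouping means in the analysis of variance. \emph{Biometrics, 30}, 507--512.

Scott, J. G., \& Berger, J. O. (2010). Bayes and empirical-Bayes multiplicity adjustment in the variable-selection problem. \emph{Annals of Statistics, 38}, 2587--2619.

Telgarsky, M., \& Vattani, A. (2010). Hartigan's method: $k$-means clustering without Voronoi. \emph{Proceedings of AISTATS}, 820--827.

Tukey, J. W. (1949). Comparing individual means in the analysis of variance. \emph{Biometrics, 5}, 99--114.

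Tukey, J. W. (1953). \emph{The problem of multiple comparisons}. Manuscript, Princeton University.

van den Bergh, D., \& Dablander, F. (2022). Flexible Bayesian multiple comparison adjustment using Dirichlet process and beta-binomial model priors. arXiv:2208.07086.

Westfall, P. H., Johnson, W. O., \& Utts, J. M. (1997). A Bayesian perspective on the Bonferroni adjustment. \emph{Biometrika, 84}, 419--427.

Williams, V. S. L., Jones, L. V., \& Tukey, J. W. (1999). Controlling error in multiple comparisons, with examples from state-to-state differences in educational achievement. \emph{Journal of Educational and Behavioral Statistics, 24}, 42--69.

Yang, Y. (2005). Can the strengths of AIC and BIC be shared? \emph{Biometrika, 92}, 937--950.
\par\endgroup

\appendix
\section{Proofs}\label{app:proofs}
We use the bound $P(|Z_i-Z_j|\ge s)\le e^{-s^2/4}$ and the identity
\begin{equation}\label{eq:product}
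\varphi(u-a)\varphi(v-a)=\frac{e^{-(u-v)^2/4}}{2\sqrt\pi}\cdot\frac{e^{-(a-(u+v)/2)^2}}{\sqrt\pi}.
\end{equation}
The last factor integrates to one over $a\in\mathbb R$. By Poisson summation, its sum over $a\in\mathbb Z$ lies in $[0.999,1.001]$. So does the even, $1$-periodic function $\psi(x)=\sum_{a\in\mathbb Z}\varphi(x-a)$, and $|\psi'|\le0.001$.

\subsection{Boundaries Between Blocks}
Let $D(\rho)=\Phi(\rho)-\min\Phi$, and write $\bar x_A$ for the mean of $x$ over $A$.

If the $x_i$ are distinct, the blocks of an HPM are intervals of the sorted data. Indeed, suppose that $\bar x_A\le\bar x_B$ but $x_i>x_j$ for some $i\in A$ and $j\in B$. Exchanging $i$ and $j$ preserves the block sizes and does not increase the sum of squares about the old means. Recomputing the means then strictly decreases it.

The next proposition refines the observation that locally optimal $k$-means clusters are separated by a gap (Telgarsky \& Vattani, 2010).

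\begin{prop}\label{prop:margin}
Let $A$ and $B$ be distinct blocks of $\rho$, of sizes $a$ and $b$, and let $i\in A$. Suppose that $k\ge1$ members of $B$ have observations within distance $s$ of $x_i$. Put $\omega=s^2/\gamma$ and $D=D(\rho)$. Then $s^2\ge2(\gamma-2DK)/K^2$. If $D=0$, then
\begin{equation}\label{eq:margin}
k^2\le32\,ab\,\omega e^{32\omega}.
\end{equation}
\end{prop}

\begin{proof}
Let $U$ consist of these $k$ members, and put $u=|\bar x_U-\bar x_A|$ and $v=|\bar x_U-\bar x_B|$. The function $\ell(w)=(w-\bar x_B)^2-(w-\bar x_A)^2$ is affine, with absolute slope at most $2(u+v)$. Moving $i$ to $B$, or moving $U$ to $A$, lowers $\Phi$ by at most $D$. We bound the first change using the old means. For the second we include the gain from recomputing the means and divide by $k$. This gives
\begin{align}
-2D&\le\ell(x_i)-2\gamma\log\frac{b+1}{a},\notag\\
-2D&\le-\ell(\bar x_U)-\frac{ku^2}{a+k}-\frac{kv^2}{b}-\frac{2\gamma}{k}\sum_{j=1}^k\log\frac{a+j}{b+1-j}.\label{eq:move}
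\end{align}
By concavity, the average of $\log(1+j/a)$ over $1\le j\le k$ is at least $\frac12\log(1+k/a)$. The average of $-\log(1-j/(b+1))$ is at least $(k+1)/(2b+2)\ge k/(2b)$. Adding the two inequalities yields
\begin{equation}\label{eq:basic}
\frac{ku^2}{a+k}+\frac{kv^2}{b}+\gamma\log\Big(1+\frac ka\Big)+\frac{\gamma k}{b}\le2s(u+v)+4D.
\end{equation}

Suppose that $k\le a$. Using $a+k\le2a$ and $\log(1+k/a)\ge k/(2a)$, and completing the squares in $u$ and $v$, we obtain
\[
\gamma k\,\frac{2a+b}{2ab}\le\frac{(2a+b)s^2}{k}+4D .
\]
For $D=0$ this says $k^2\le2ab\omega$, which implies \eqref{eq:margin}. For general $D$ we may always take $k=1$. The bounds $ab/(2a+b)\le K/4$ and $ab\le K^2/4$ then give the first claim.

Now suppose that $k>a$ and $D=0$, and put $\lambda=\log(b/a)>0$. By \eqref{eq:move}, $v^2-u^2=\ell(\bar x_U)\le2\gamma\lambda$, so $v\le u+\sqrt{2\gamma\lambda}$. Since $k/(a+k)\ge1/2$ and $4su-u^2/2\le8s^2$, inequality \eqref{eq:basic} gives
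\[
\log2\le\log(1+k/a)\le8\omega+\sqrt{8\omega\lambda}\le16\omega+\lambda/4 .
\]
Hence $k^2\le ab\,e^{32\omega-\lambda/2}$, and it remains to check that $e^{-\lambda/2}\le32\omega$. This is clear if $\omega\ge1/32$. Otherwise the display gives $\omega\lambda\ge(\log2-1/4)^2/8>0.024$, so $e^{-\lambda/2}\le2/(e\lambda)\le32\omega$.
\end{proof}

\subsection{Guarantees for the Powered Prior}
\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Put $\tau=2+\gamma/\sqrt K$ and $z=\lceil\sqrt{8\log(2\tau)}\rceil$. We show that $\FDR\le Cz^2/\gamma$, and may assume that $\gamma\ge2048z^2$.

Fix $\theta$. Call a maximal set $G$ of tied groups a \emph{class}, and call it \emph{regular} if
\[
\frac1{|G|}\sum_{i\in G}e^{Z_i^2/8}\le\tau .
\]
Write $V=V_{\rm reg}+V_{\rm irr}$ according to the class containing the false pair.

\emph{Irregular classes.} The variable $e^{Z_i^2/8}$ has mean $2/\sqrt3$ and variance $\sqrt2-4/3$. By Chebyshev's inequality, $G$ is irregular with probability at most $1/(|G|\tau^2)$. The size $W$ of the largest irregular class, zero if there is none, therefore satisfies $\E W^2\le\sum_G|G|/\tau^2=K/\tau^2$.

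Suppose that $h$ groups lie outside a largest block of $\hat\rho$. Every declared pair contains one of them, so $V_{\rm irr}\le hW$. Also $N=\frac12(K^2-\sum_B|B|^2)\ge Kh/2$. Thus irregular classes contribute at most $2\E W/K\le2/\gamma$ to the FDR.

\emph{Regular classes.} An interval of length $2z$ contains observations from at most three blocks. Otherwise it would contain two whole blocks, of sizes $a\le b$. Then \eqref{eq:margin} with $k=b$ would give $1\le32\omega e^{32\omega}$, although $\omega=4z^2/\gamma\le1/512$.

In a regular class $G$, at most $|G|\tau e^{-d^2/8}$ members have $|Z_i|>d$. So at least half of the members have $|Z_i|\le z$, and some block $B(G)$ contains at least $|G|/6$ of these. If $G$ is split, let $d(G)$ be the least integer $d\ge z$ for which some member outside $B(G)$ has $|Z_i|\le d$. The class then contains at most $w_{d(G)}|G|^2$ declared pairs, where
\[
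w_z=1,\qquad w_{z+j}=\tau e^{-(z+j-1)^2/8}\le e^{-(j-1)^2/8}\quad(j\ge1).
\]

Fix a block $B$ and an integer $d\ge z$. Let $A_-$ and $A_+$ be the neighboring blocks, and let $k_\pm$ count the members of $B$ within $2d$ of the nearest observation in $A_\pm$. A missing neighbor contributes zero. Each class with $B(G)=B$ and $d(G)=d$ has at least $|G|/6$ members in $B$ that are within $2d$ of an observation outside $B$. The sizes of these classes therefore sum to at most $6(k_-+k_+)$. By \eqref{eq:margin}, their squared sizes sum to at most
\[
C\,|B|\,(|A_-|+|A_+|)\,\frac{d^2}{\gamma}e^{128d^2/\gamma}.
\]
Now $\sum_B|B|(|A_-|+|A_+|)\le2N$. For $d=z+j$ we have $d\le z(1+j)$ and $128d^2/\gamma\le(1+j)^2/16$. Hence
\[
V_{\rm reg}\le CN\frac{z^2}{\gamma}\sum_{j\ge0}w_{z+j}(1+j)^2e^{(1+j)^2/16}\le CN\frac{z^2}{\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Take any partition $\rho$. For $i\in B$, let $j_i$ be an integer nearest to $(x_i-\bar x_B)/\sqrt\gamma$. Splitting each block by the value of $j_i$ gives a partition $\rho'$ with $\SSW(\rho')\le K\gamma/4$. The numbers $2^{-|j|}/3$ form a probability distribution on $\mathbb Z$, and multinomial probabilities are at most one. Therefore
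\[
\sum_{B\in\rho}\log|B|!-\sum_{B\in\rho'}\log|B|!\le\sum_i(\log3+|j_i|\log2).
\]
Since $\sum_i|j_i|\le K/2+\sqrt{K\SSW(\rho)/\gamma}$ and $\Phi(\rho)\le\Phi(\rho')+D(\rho)$,
\[
\tfrac12\SSW(\rho)\le D(\rho)+1.6\gamma K+\log2\,\sqrt{\gamma K\SSW(\rho)}.
\]
The last term is at most $\SSW(\rho)/4+\gamma K/2$, so $\SSW(\rho)\le9\gamma K+4D(\rho)$.

Centering within blocks is an orthogonal projection. The centered vector $\theta$ thus has norm at most $\sqrt{\SSW(\hat\rho)}+\|Z\|$, which gives the bound on $r(\hat\rho)$.

Since $D(\rho)\le-\log\pi(\rho\mid x)$ and there are at most $K^K$ partitions, the posterior mean of $D$ is at most $K\log K$. By Jensen's inequality, $\|m(x)-x\|^2\le9\gamma K+4K\log K$, which gives the bound on $r(\Pi)$.

Finally, making $i\in B$ a singleton lowers $\SSW$ by at least $(x_i-\bar x_B)^2$ and costs $\gamma\log|B|$. Hence $(x_i-\bar x_B)^2\le2\gamma\log K$ in the HPM.
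\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(c)]
The partitions with $D(\rho)>K\log K+1$ have total posterior probability at most $e^{-1}<1/2$. By Proposition~\ref{prop:margin}, the others separate only pairs with
\[
(x_i-x_j)^2\ge\frac{2\gamma}{K^2}-4\log K-\frac4K\ge4\log\frac{K^2}{2\alpha}.
\]
By a union bound, the probability that some tied pair is this far apart is at most $\alpha$.
\end{proof}

\subsection{Transitive Rules Under the Urn Design}
\begin{prop}\label{prop:urn}
Let $3\le L\le K/(160\log K)$. Under the urn design, with or without pinned groups, every transitive rule satisfies
\[
P(\hat\rho\ne\rho_0)\le\min\big\{\FWER+K^{-1/2},\ 480L^2\,\FDR+K^{-1}\big\}.
\]
The rule may also use data that are independent of $(\theta,X)$.
\end{prop}

\begin{proof}
Given the data, draw an independent copy $\theta'$ from the conditional distribution of $\theta$ under the design. Let $V'$ count the declared pairs that are tied in $\theta'$. Then $(\hat\rho,V')$ has the same distribution as $(\hat\rho,V)$. Define the $2L-1$ cells
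\[
U_a=\{i:\theta_i=\theta_i'=a\},\qquad W_a=\{i:\theta_i=a+1,\ \theta_i'=a\}.
\]
By \eqref{eq:product}, an unpinned group falls in a given cell with probability at least $e^{-1/4}/(2\sqrt\pi L\max\psi)\ge1/(5L)$. By the Chernoff bound, every cell has at least $b=K/(20L)$ members, except with probability $2Le^{-K/(80L)}\le1/K$.

On this event we use a canonical path argument (cf.\ Jerrum \& Sinclair, 1989). Write $\Delta(i,j)=1$ if $\hat\rho$ separates $i$ and $j$, and $\Delta(i,j)=0$ otherwise. Choose $u_a\in U_a$ and $w_a\in W_a$ independently and uniformly. By transitivity,
\[
\Delta(i,j)\le\Delta(i,u_{\theta_i})+\Delta(j,u_{\theta_j})+\sum_{a=-R}^{R-1}\big[\Delta(u_a,w_a)+\Delta(w_a,u_{a+1})\big].
\]
The pairs $(u_a,w_a)$ are tied in $\theta'$, and the other pairs on the right are tied in $\theta$. Summing over $i<j$ and averaging over the choices gives
\[
N\le\frac{2KV}{b}+\frac{K^2(V+V')}{2b^2}\le240L^2(V+V').
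\]
If $\hat\rho\ne\rho_0$, then $N\ge1$ and $V/N+V'/N\ge1/(240L^2)$. Taking expectations proves the second bound. For the first, conditional independence and Jensen's inequality give
\[
P(\hat\rho\ne\rho_0,\ V=0)^2\le P(\hat\rho\ne\rho_0,\ V=V'=0)\le1/K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
Let $L$ be the largest odd integer not exceeding $K/(160\log K)$ and, in case (a), not exceeding $(1920q)^{-1/2}$. For suitable $K_0$ and $q_0$ we have $L\ge3$, and Proposition~\ref{prop:urn} gives
\begin{equation}\label{eq:null}
P(\hat\rho=\rho_0)\ge2/3 .
\end{equation}
Without pinning, the variables $\theta_i/R$ are i.i.d., bounded by one, and have variance at least $1/3$. For large $K$, Chebyshev's inequality gives $K^{-1}\sum_i(\theta_i-\bar\theta)^2\ge R^2/4$ with probability at least $5/6$. Hence $r(\hat\rho)^2\ge R^2/8$.
\end{proof}

\subsection{Threshold Rules Under an Arbitrary Prior}
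The function $\Lambda(x)=\log\int e^{\langle\theta,x\rangle-\|\theta\|^2/2}\,\Pi(d\theta)$ is smooth and convex, with gradient $m$. With $\one_i$ the $i$th unit vector, put
\[
Q_{ij}(x)=\Lambda(x-t\one_i+t\one_j)-\Lambda(x)+t\,(m_i(x)-m_j(x))\ge0 .
\]
Since $p_{ij}(x)\le\E_\Pi(e^{-t(\theta_i-\theta_j)}\mid x)$, every undeclared pair satisfies
\begin{equation}\label{eq:edge}
t\,(m_i(x)-m_j(x))\le\log(1/\eta)+Q_{ij}(x).
\end{equation}
We sum this inequality along a path of undeclared pairs that crosses the data. The left side telescopes. The terms $Q_{ij}$ measure the curvature of $\Lambda$, whose average is controlled when $m(x)$ is close to $x$.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Write $r=r_K$. Take $R$ to be a slowly diverging multiple of $\max\{r,\sqrt{\log K}\}$, so that $R\log K=o(K)$ and $\log(K/L)\sim\log(K/r)$. Fix $\delta\in(0,1)$ and choose an even integer $y$ with
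\[
y^2\sim8(1-\delta)\log(K/L).
\]
Then $y\to\infty$ and $y=o(R)$. Put $M=\lfloor R/(2y)\rfloor$ and $H=My\sim R/2$. Set $\kappa=2$ in case (a) and $\kappa=1$ in case (b), and let $t=\lfloor(1-\alpha)y/(2\kappa)\rfloor$.

Under the unpinned urn design, the $X_i$ are i.i.d.\ with a density $f$ satisfying $Lf\le\psi$ everywhere and $Lf\ge1/3$ on $[-R,R]$. The function $g(x)=m(x)-x$ satisfies
\begin{equation}\label{eq:g}
\avg_i\E g_i(X)^2\le4r^2 .
\end{equation}
Let $\nu_a$ count the observations in the bin $I_a=[a-\frac12,a+\frac12)$. Since $K/(L\log K)\to\infty$, the Chernoff bound gives an event $\Omega$, determined by $X$ and of probability $1-o(1)$, on which $\nu_a\ge(1-o(1))K/L$ for all integers $|a|\le H$.

On $\Omega$ we draw a random path. Choose $a_0$ uniformly from $\{-H,\dots,-1\}$. For $k=0,\dots,M$, choose $i_k$ independently and uniformly among the groups in the bin $I_{a_0+ky}$. Let $\chi(a)$ be the probability that the path steps from $I_a$ to $I_{a+y}$. The count $H\chi(a)$ depends only on $\lfloor a/y\rfloor$ and changes by at most one between consecutive values of $\lfloor a/y\rfloor$. Hence, for integers $0\le d\le y$,
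\begin{equation}\label{eq:chi}
\sum_a\chi(a)=M,\qquad\chi(a)\le1/y,\qquad|\chi(a-d)-\chi(a)|\le1/H .
\end{equation}

\emph{Step 1: the path usually contains no declared pair.} Condition on $X\in\Omega$. The true means are then independent. If $X_i\in I_a\cup I_{a+y}$, the probability $P_i(a)$ that $\theta_i=a+y/2$ is at least $p_*=c\,e^{-(y+1)^2/8}$. By the choice of $y$, $p_*K/L\to\infty$.

For $a$ with $\chi(a)>0$, let $\beta_a$ be the fraction of pairs with $X_i\in I_{a+y}$ and $X_j\in I_a$ that are declared. Put $\beta=\sum_a\beta_a$ and, summing over these declared pairs,
\[
Y=\sum_a\frac1{\nu_a\nu_{a+y}}\sum_{(i,j)}\frac{\mathbb I(\theta_i=\theta_j=a+y/2)}{P_i(a)P_j(a)} .
\]
Then $\E(Y\mid X)=\beta$. Terms that share no group are independent. Terms with different $a$ that share a group have product zero. Counting the remaining terms gives
\[
\operatorname{Var}(Y\mid X)\le\sum_a\beta_a\Big(\frac1{p_*\nu_a}+\frac1{p_*\nu_{a+y}}+\frac1{p_*^2\nu_a\nu_{a+y}}\Big)=o(1)\,\beta .
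\]
If $\beta>1$, then $Y>0$ with conditional probability $1-o(1)$, and $Y>0$ means that a familywise error occurs. Thus $P(\Omega,\ \beta>1)\le\alpha+o(1)$. If $\beta\le1$, some step of the path is a declared pair with probability at most $\sum_a\chi(a)\beta_a\le1/y$. With probability at least $1-\alpha-o(1)$, therefore, $\Omega$ holds and no step is declared.

\emph{Step 2: summing along the path.} On $\Omega$, each group is a given endpoint of the path with probability at most $C/K$. By \eqref{eq:g} and Markov's inequality, $|g_{i_0}|+|g_{i_M}|=o(H)$ with probability $1-o(1)$. Since $X_{i_M}-X_{i_0}\ge H-1$, summing \eqref{eq:edge} shows that, with probability at least $1-\alpha-o(1)$,
\begin{equation}\label{eq:lowerQ}
\mathcal Q:=\mathbb I(\Omega)\sum_{k=1}^MQ_{i_ki_{k-1}}(X)\ge M\big(ty-\log(1/\eta)-o(y^2)\big).
\end{equation}

\emph{Step 3: the average curvature.} We claim that
\begin{equation}\label{eq:upperQ}
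\E\mathcal Q\le M\big(\kappa t^2+o(y^2)\big).
\end{equation}
For real $u$, let $\E_i^u$ denote expectation when $X_i$ is replaced by $u+W$, where $W$ is independent and has density $\psi$ on $[-\frac12,\frac12)$. Define $\E_{ij}^{u,v}$ by two independent replacements. The bounds on $\nu_a$ and $f$ give the following comparison. For a nonnegative function of $X$ and of the group chosen from $I_a$, the expectation on $\Omega$ is at most $1+o(1)$ times its value under $\avg_i\E_i^a$. For a pair chosen from $I_{a+y}$ and $I_a$, the same holds with $\avg_{i\ne j}\E_{ij}^{a+y,a}$.

Let $h(u)=\avg_i\E_i^ug_i$. By \eqref{eq:g} and the lower bound on $f$, we have $\sum_{|a|\le H+y}|h(a+s)|\le CLr$ for each $s\in[0,y]$. For an integer $0\le\tau\le y$, define
\begin{align*}
F_\tau(a)&=\int_0^\tau\big[h(a+y)-h(a)-h(a+y-s)+h(a+s)\big]\,ds\\
&=\tau\big[h(a+y)-h(a)\big]-\int_0^\tau\big[h(a+s+y-\tau)-h(a+s)\big]\,ds .
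\end{align*}
Both differences in the second line involve integer shifts of at most $y$. Summation by parts and \eqref{eq:chi} give
\begin{equation}\label{eq:telescope}
\Big|\sum_a\chi(a)F_\tau(a)\Big|\le C\tau Lr/H=M\,o(y^2).
\end{equation}

In case (a), put
\[
Q_i(s)=\Lambda(x+s\one_i)-\Lambda(x)-s\,m_i(x)=\frac{s^2}2+\int_0^s\big[g_i(x+w\one_i)-g_i(x)\big]\,dw\ge0 .
\]
Convexity gives $Q_{ij}\le\frac12Q_i(-2t)+\frac12Q_j(2t)$. Moreover,
\[
\avg_i\E_i^{a+y}Q_i(-2t)+\avg_j\E_j^{a}Q_j(2t)=4t^2+F_{2t}(a).
\]
The comparison above and \eqref{eq:telescope} yield \eqref{eq:upperQ} with $\kappa=2$.

In case (b), we use the exact formula
\begin{equation}\label{eq:exactQ}
Q_{ij}(x)=t^2+\int_0^t\big[(g_i-g_j)(x)-(g_i-g_j)(x-s\one_i+s\one_j)\big]\,ds .
\end{equation}
Let $G_{ij}=\E(g_i\mid X_i,X_j)-\E(g_i\mid X_i)$ and $h_2(u,v)=\avg_{i\ne j}\E_{ij}^{u,v}G_{ij}$. Then
\[
\avg_{i\ne j}\E_{ij}^{u,v}g_i=h(u)+h_2(u,v).
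\]
For fixed $i$, the $G_{ij}$ are projections of $g_i$ onto mutually orthogonal subspaces. Bessel's inequality and \eqref{eq:g} give $\avg_{i\ne j}\E G_{ij}^2\le Cr^2/K$.

For fixed $u,v\in[0,y]$, the unit squares centered at $(a+u,a+v)$, $|a|\le H$, are disjoint. On them the density of $(X_i,X_j)$ is at least $1/(9L^2)$. By Jensen's inequality, $\sum_{|a|\le H}h_2(a+u,a+v)^2\le CL^2r^2/K$. The Cauchy--Schwarz inequality and \eqref{eq:chi} now give
\[
\sum_a\chi(a)\,|h_2(a+u,a+v)|\le CMr\sqrt{L/K}\le CM,
\]
because $r\le K^{1/4}$ and, for large $K$, $L\le\sqrt K$. By \eqref{eq:exactQ},
\[
\sum_a\chi(a)\avg_{i\ne j}\E_{ij}^{a+y,a}Q_{ij}=Mt^2+\sum_a\chi(a)F_t(a)+O(Mt).
\]
The comparison and \eqref{eq:telescope} yield \eqref{eq:upperQ} with $\kappa=1$.

\emph{Step 4: conclusion.} Since $\mathcal Q\ge0$, inequalities \eqref{eq:lowerQ} and \eqref{eq:upperQ} imply
\[
\log\frac1\eta\ge ty-\frac{\kappa t^2}{1-\alpha}-o(y^2)
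=\Big(\frac2\kappa(1-\alpha)(1-\delta)-o(1)\Big)\log\frac Kr .
\]
As $\delta$ was arbitrary, (a) and (b) follow.

For the converse, let $\Pi$ be counting measure on $\mathbb Z^K$. Then $m_i(x)=x_i+\psi'(x_i)/\psi(x_i)$, so $r(\Pi)\le2$. By \eqref{eq:product}, $p_{ij}(x)\ge\frac14e^{-(x_i-x_j)^2/4}$. A tied pair is therefore declared with probability at most $4\eta$, and $\FWER\le2K^2\eta=\alpha$.
\end{proof}

\subsection{The ANOVA Model}
Let $x=\sqrt n\,\bar y$, and write $x^\circ$ for $x$ minus its mean. Put $S=K(n-1)\hat\sigma^2$, $T=\|x^\circ\|^2+S$, and $u=x^\circ/\sqrt T$. Let $\xi=\E(x^\circ)/\sigma$ be the standardized effects. Integrating out the grand mean and substituting $w=\sqrt T/\sigma$ shows that the Bayes factor of $\rho$ against $\rho_0$ is
\[
\mathrm{BF}_\rho(u)=\E\exp\big(w\langle\xi,u\rangle-\|\xi\|^2/2\big).
\]
Here $\xi$ follows its prior given $\rho$, and independently $w^2\sim\chi^2_{Kn-1}$. This function is convex in $u$. The HPM is thus $\rho_0$ exactly when $u$ lies in the convex set
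\[
\mathcal C=\{u:\pi(\rho)\,\mathrm{BF}_\rho(u)\le\pi(\rho_0)\text{ for all }\rho\}.
\]
We apply Proposition~\ref{prop:urn} with $\sigma=1$, treating $S$ as the additional independent data.

\begin{proof}[Proof of Theorem~\ref{thm:anova}(a)]
Choose $R\ge cR_*$ as in the proof of Theorem~\ref{thm:transitive}. Pin a set $J$ of at most $K/2$ groups at $R$ or at $-R$. Then $X$ is symmetric about $\theta^*=\pm R\one_J$, where $\one_J$ is the indicator vector of $J$.

Since $\E T\le K(R^2+n)$, Markov's inequality and \eqref{eq:null} show that, with probability at least $7/12$, both $u\in\mathcal C$ and $T\le T_0:=12K(R^2+n)$. As $7/12>1/2$, this event contains two data sets of the form $(\theta^*+v,S)$ and $(\theta^*-v,S)$. Call their total sums of squares $T_+$ and $T_-$. Averaging their values of $u$ with weights proportional to $\sqrt{T_\pm}$ gives
\[
\frac{2(\theta^*)^\circ}{\sqrt{T_+}+\sqrt{T_-}}\in\mathcal C .
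\]
Taking $J=\emptyset$ shows that $0\in\mathcal C$. By convexity, $\pm R\one_J^\circ/\sqrt{T_0}\in\mathcal C$. Complementing $J$ changes the sign of $\one_J^\circ$, so this holds for all sets $J$.

The convex hull of the vectors $\one_J^\circ$ consists of all centered vectors with range at most one. Hence $\mathcal C$ contains every centered $u$ with range at most $R/\sqrt{T_0}$. For any data set, $T\ge S\ge Kn\hat\sigma^2/2$. So $u\in\mathcal C$ whenever
\[
\frac{\max_i\bar y_i-\min_i\bar y_i}{\hat\sigma}\le\frac{R}{\sqrt{24(R^2+n)}} ,
\]
and the right side is at least $\frac17\min\{1,R/\sqrt n\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anova}(b)]
For the all-singleton partition, $\xi$ given $g$ is normal with covariance $ng$ times the identity on the centered subspace, and $g$ has a fixed inverse gamma prior. Restricting to $g\in[1,2]$ gives
\[
\mathrm{BF}=\E_g\Big[(1+ng)^{-\frac{K-1}2}\Big(1-\frac{ng}{1+ng}\|u\|^2\Big)^{-\frac{Kn-1}2}\Big]
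\ge c\,(1+2n)^{-K/2}e^{(Kn-1)\|u\|^2/4}.
\]
Under the unpinned urn design with $R=\lceil\sqrt K\rceil$, we have $\|X^\circ\|^2\ge cK^2$ and $S\le2Kn$ with probability $1-o(1)$. Then $\|u\|^2\ge c\min\{1,K/n\}$, and the assumptions on $n$ give $\log\mathrm{BF}/(K\log K)\to\infty$. Thus $P(\hat\rho\ne\rho_0)\to1$, and Proposition~\ref{prop:urn} shows that $\FWER\to1$.
\end{proof}

\end{document}
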